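\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathbb V}
\newcommand{\kk}{\Bbbk}
\newcommand{\ff}{\mathbf f}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\la}{\lambda}
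\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Twistors for quantum supergroups without bar-consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, Fan, Li and Wang identified the modified quantum group and
supergroup of a bar-consistent anisotropic super Cartan datum, after
adjoining $\sqrt{-1}$ and rescaling $v$. We construct a twistor for
every anisotropic super Cartan datum. It is defined on the completion
of the modified covering quantum group along the non-critical part of
category $\cO$, and it is linear over $\Q(v)$. An isomorphism of the
non-critical categories $\cO$ follows, and with it Kazhdan--Lusztig
character formulas for all quantum supergroups of anisotropic type. We
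also determine when a twistor exists without completion: for a
connected simply connected datum, this happens exactly when a rescaling
of the bilinear form is bar-consistent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The covering quantum group of \cite{HW,CHW} is attached to a super
Cartan datum of anisotropic type. It has two parameters, $v$ and $\pi$
with $\pi^2=1$. At $\pi=1$ it is a quantum Kac--Moody algebra, and at
$\pi=-1$ it is a quantum supergroup. Clark, Fan, Li and Wang
\cite[Theorem 4.3]{CFLW} constructed an automorphism of its modified
form $\Ud$ over $\Q(\sqrt{-1})$, the \emph{twistor}, which sends $\pi$
to $-\pi$ and multiplies $v$ by a square root of $-1$. It identifies
the two specializations, and hence their categories $\cO$. The datum
has to be \emph{bar-consistent}, that is, $\frac{i\cdot i}{2}\equiv
p(i) \bmod 2$ for all $i$; see \cite[Remark 4.5]{CFLW}. This excludes
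the affine series $A^{(4)}(0,2n)$ and infinitely many data of
indefinite type.

Correspondences of this kind go back to Zhang \cite{Zh}. Kang,
Kashiwara and Oh \cite{KKO} proved an equivalence of weight categories
under the same hypothesis, and studied integrable modules without it.
Twistors have since been related to canonical bases of the modified
form and to knot invariants \cite{C1,C2}, to Hopf structures and
isotropic roots \cite{XZ,KLO}, and to braidings \cite{CMY}. All these
correspondences rescale the quantum parameter by a root of unity. In
the catalogue of \cite{XZ}, the family containing $A^{(4)}(0,2n)$ is
matched only with itself.

\subsection{}
The goal of this paper is to remove the bar-consistent hypothesis, and
with it the extension of scalars. A weight is called
\emph{non-critical} if it lies on no Kac--Kazhdan hyperplane of an
imaginary root. In finite type this is no condition, in affine type it
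excludes only the critical level, and in every type it holds on the
shifted Weyl group orbits of dominant weights. Let $\cO^\nc$ be the
part of $\cO$ built from simple modules with non-critical highest
weights, and let $\Ud^\wedge$ be the corresponding completion of $\Ud$
(Definition~\ref{dfn:completion}).

\begin{thmA}
For every super Cartan datum of anisotropic type, the $\Q(v)$-algebra
$\Ud^\wedge$ has an involutive automorphism which sends $\pi$ to $-\pi$
and fixes all the idempotents $1_\la$. It induces an isomorphism of
$\Q(v)$-linear categories $\cO^\nc_{\pi=1}\cong\cO^\nc_{\pi=-1}$ which
preserves weight spaces, Verma modules and simple modules.
\end{thmA}

This is Theorem~\ref{thm:main} with Corollary~\ref{cor:cat}. It follows
that every irreducible character of the quantum supergroup with
non-critical highest weight is an irreducible character of a Kac--Moody
Lie algebra. The second result (Theorem~\ref{thm:sharp}) shows that
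neither the completion nor the exclusion of critical weights can be
dropped from Theorem~A. It also determines the exact range of validity
of the isomorphism theorem of \cite{CFLW}.

\begin{thmB}
Let the root datum be simply connected, with a connected Dynkin diagram
which has an odd vertex. The following are equivalent.
\begin{enumerate}
\item[(a)] Some rescaling of the bilinear form is bar-consistent.
\item[(b)] Over some extension field of $\Q(v)$, there is a ring
isomorphism $\Ud_{\pi=1}\cong\Ud_{\pi=-1}$ fixing all $1_\la$.
\item[(c)] The simple highest weight modules have the same characters
at $\pi=1$ and at $\pi=-1$.
\end{enumerate}
\end{thmB}

Unlike the twistor of \cite{CFLW}, the one in Theorem~A is not given by
a formula on generators, and we make no claim about integral forms.

\subsection{}
In view of Theorem~B, no substitution of generators can prove
Theorem~A. We instead deform the highest weights and pass to Whittaker
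coinvariants. This embeds the modules with a non-critical Verma flag in
a category of lattices which does not involve $\pi$. The main point is
that the image does not depend on $\pi$ either.

The description of a deformed category $\cO$ by lattices is due to
Soergel \cite{So} and, for non-critical blocks of Kac--Moody Lie
algebras, to Fiebig \cite{F1,F2}, whose work is the closest to ours in
method. His proofs use translation functors and a dominant or
antidominant weight in the block; we use neither. The Whittaker functor
as a version of Soergel's functor comes from Kostant and Backelin (see
\cite{Ba,BG}), and the twisting which gives a quantum group a
non-degenerate character comes from Sevostyanov \cite{Se}. Highest
weight categories are compared in codimension one in \cite{RSVV}, and
completions of a similar kind are compared in \cite{EK}. The reflection
of singular vectors is a classical device of Verma, Shapovalov and
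Enright, and their cyclic symmetry is in the spirit of \cite{FG}. For
Lie superalgebras, the special behavior of the $A^{(4)}$ series at the
critical level is visible in Gorelik's work \cite{Go}.

\subsection{}
The paper is organized as follows. In Section~\ref{sec:normal}, we put
$\Ud$ in a normal form and deform it. In Section~\ref{sec:sing}, we
study singular vectors in Verma modules. In Section~\ref{sec:flags}, we
compare the modules with a Verma flag at $\pi=1$ and $\pi=-1$. In
Section~\ref{sec:twistor}, we construct the twistor and prove
Theorems~A and~B.

\section{The normal form of modified covering quantum group}
\label{sec:normal}

\subsection{The preliminaries}
Let $I$ be a finite set with a symmetric $\Z$-valued bilinear form on
$\Z[I]$, such that $d_i=\frac{i\cdot i}{2}\in\Z_{>0}$ and
$a_{ij}=\frac{2\,i\cdot j}{i\cdot i}\in\Z_{\le0}$ for $i\ne j$. Let
$p:I\to\{0,1\}$ be a parity such that all $a_{ij}$ are even when
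$p(i)=1$. This is a \emph{super Cartan datum of anisotropic type}. We
do not assume that $d_i\equiv p(i) \bmod 2$.

Fix a root datum $(Y,X)$ as in \cite[\S2.1]{CFLW}. Thus $X$ is a
lattice containing $\Z[I]$, with linear forms $\ang{i,\cdot}:X\to\Z$
such that $\ang{i,j}=a_{ij}$. We call it \emph{simply connected} if
these forms map $X$ onto $\Z^I$. We write $\mu\le\la$ if
$\la-\mu\in\N[I]$. Let $\rho$ be a symbol with $\ang{i,\rho}=1$ for all
$i$. The Weyl group $W$ acts on $X$ by $s_i\mu=\mu-\ang{i,\mu}i$, and
also by the shifted action $s_i\circ\mu=\mu-\ang{i,\mu+\rho}i$. For
$\gamma=\sum_i\gamma_ii\in\Z[I]$ we set
\[
(\mu,\gamma)=\sum_i d_i\gamma_i\ang{i,\mu}.
\]
This pairing is $W$-invariant and extends the form on $\Z[I]$.

By roots we mean those of the Kac--Moody algebra $\mathfrak g$ with
Cartan matrix $(a_{ij})$. By \cite[Theorem 5.4]{Kac}, the positive
imaginary roots are the $W$-conjugates of the nonzero $\beta\in\N[I]$
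which have connected support and satisfy $\ang{i,\beta}\le0$ for
all~$i$.

\begin{dfn}
A weight $\mu\in X$ is \emph{non-critical} if
$2(\mu+\rho,\beta)\ne\beta\cdot\beta$ for every positive imaginary root
$\beta$ (cf.\ \cite{KK}). Otherwise it is \emph{critical}.
\end{dfn}

The set $X^\nc$ of non-critical weights is stable under the shifted
action of $W$. It contains the dominant weights, because
$\beta\cdot\beta\le0$ for imaginary $\beta$.

Let $\Q(v)^\pi=\Q(v)[\pi]/(\pi^2-1)$, and set
\[
v_i=v^{d_i},\qquad \pi_i=\pi^{p(i)},\qquad q_i=\pi_iv_i^2,\qquad
b_{ij}=1-a_{ij}.
\]
Our $\pi_i$ is that of \cite{CHW,KKO}; in the bar-consistent case it
equals the $\pi^{d_i}$ of \cite{CFLW}. Let $(n)_q=\frac{q^n-1}{q-1}$,
let $\binom nk_q$ be the Gaussian binomial coefficient, and put
\[
[n]_i=\frac{(\pi_iv_i)^n-v_i^{-n}}{\pi_iv_i-v_i^{-1}},\qquad
\begin{bmatrix}n\\k\end{bmatrix}_i=v_i^{-k(n-k)}\binom nk_{q_i}.
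\]

\begin{dfn}
The \emph{modified covering quantum group} $\Ud$ is the
$\Q(v)^\pi$-algebra generated by orthogonal idempotents $1_\la$
$(\la\in X)$ and elements $E_i1_\la\in1_{\la+i}\Ud1_\la$,
$F_i1_\la\in1_{\la-i}\Ud1_\la$, subject to
\begin{gather}
(E_iF_j-\pi^{p(i)p(j)}F_jE_i)1_\la
 =\delta_{ij}[\ang{i,\la}]_i1_\la, \label{eq:EF}\\
\sum_{k=0}^{b_{ij}}(-1)^k\pi^{\binom k2p(i)+kp(i)p(j)}
\begin{bmatrix}b_{ij}\\k\end{bmatrix}_i
x_i^{b_{ij}-k}x_jx_i^k1_\la=0\qquad(i\ne j,\ x=E,F).\label{eq:Serre}
\end{gather}
\end{dfn}

We have $\Ud=\Ud_{\pi=1}\oplus\Ud_{\pi=-1}$. All modules $M$ will be
unital, so that $M=\bigoplus_\la M_\la$ with $M_\la=1_\la M$. A subset
of $X$ is called \emph{bounded} if it is a finite union of sets
$\la-\N[I]$. The category $\cO_{\pi=\pm1}$ consists of the
$\Ud_{\pi=\pm1}$-modules whose weight spaces are finite-dimensional
over $\Q(v)$ and whose weights lie in a bounded set.

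\subsection{A change of generators}
Fix a total order on $I$, and define a bicharacter $\chi$ of $\Z[I]$ by
\[
\chi(i,j)=1\quad(i<j),\qquad \chi(i,i)=q_i,\qquad
\chi(i,j)=q_i^{a_{ij}}\quad(i>j).
\]
Since $\pi_i^{a_{ij}}=1$, we have
$\chi(i,j)\chi(j,i)=q_i^{a_{ij}}=v^{2\,i\cdot j}$ for all $i,j$. For
$i\ne j$, set
\[
S_{ij}(x)=\sum_{k=0}^{b_{ij}}(-1)^kq_i^{\binom k2}\chi(j,i)^k
\binom{b_{ij}}k_{q_i}x_i^{b_{ij}-k}x_jx_i^k.
\]
The next proposition makes explicit an observation of \cite{KKO}: only
the $q_i$ matter.

\begin{prop}\label{prop:normal}
There are invertible multiples $e_i1_\la$ of $E_i1_\la$ and $f_i1_\la$
of $F_i1_\la$ in terms of which \eqref{eq:EF} and \eqref{eq:Serre}
become
\begin{equation}\label{eq:normal}
(e_if_j-\chi(i,j)f_je_i)1_\la=\delta_{ij}(1-q_i^{-\ang{i,\la}})1_\la,
\qquad S_{ij}(e)1_\la=S_{ij}(f)1_\la=0.
\end{equation}
\end{prop}

\begin{proof}
Put $\chi_0(i,j)=\pi^{p(i)p(j)}v^{i\cdot j}$. Since
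$-k(b_{ij}-k)=2\binom k2+ka_{ij}$, the relation \eqref{eq:Serre} is
$S_{ij}(x)1_\la=0$ with $\chi_0$ in place of $\chi$. Set
\[
E_i'1_\la=v_i^{-2}(\pi_iv_i-v_i^{-1})(\pi_iv_i)^{-\ang{i,\la}}E_i1_\la.
\]
As $(\pi_iv_i)^{a_{ij}}=v^{i\cdot j}$, the relation \eqref{eq:EF}
becomes
\[
(E_i'F_j-\chi_0(i,j)F_jE_i')1_\la
=\delta_{ij}(1-q_i^{-\ang{i,\la}})1_\la.
\]
As $i\cdot j$ is symmetric, all monomials in a Serre relation are
rescaled by the same factor. So \eqref{eq:normal} holds for $E',F$ and
$\chi_0$.

Let $t_{ij}=\chi_0(i,j)^{-1}$ for $i<j$, and $t_{ij}=1$ otherwise. Then
$\chi(i,j)=\chi_0(i,j)t_{ij}/t_{ji}$. Using representatives of
$X/\Z[I]$, choose units $t_i(\la)$ with $t_i(\la+j)=t_{ij}t_i(\la)$.
Put
\[
e_i1_\la=t_i(\la+i)^{-1}E_i'1_\la,\qquad f_i1_\la=t_i(\la)F_i1_\la.
\]
With $A=t_j(\la)/t_i(\la+i)$, we have
$e_if_j1_\la=At_{ij}E_i'F_j1_\la$ and
$f_je_i1_\la=At_{ji}F_jE_i'1_\la$, and $At_{ij}=1$ if $i=j$. This gives
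the first relation. In either Serre relation, the $k$th monomial in the
new generators is $(t_{ij}/t_{ji})^k$ times the old one, up to a factor
independent of $k$. This turns $\chi_0(i,j)^k$ into $\chi(j,i)^k$.
\end{proof}

\begin{cor}\label{cor:old}
Let $\zeta$ be a root of unity with $\zeta^{2d_i}=(-1)^{p(i)}$ for all
$i$. Then $\Q(\zeta)\otimes_\Q\Ud$ has a $\Q(\zeta)$-algebra
automorphism which fixes $1_\la$, $e_i1_\la$, $f_i1_\la$ and sends
$v\mapsto\zeta v$, $\pi\mapsto-\pi$.
\end{cor}

\begin{proof}
The substitution fixes every $q_i$.
\end{proof}

For $\zeta^2=-1$ this recovers the isomorphism of \cite{CFLW}.

\subsection{The deformation}\label{subsec:deform}
From now on $\pi$ is specialized to $1$ or $-1$, and $\kk=\Q(v)$. A
subscript will indicate $\pi$ when both values occur. The presentation
\eqref{eq:normal} also makes sense over $\mathbb F_2(v)$, and
everything from here to the end of \S\ref{subsec:half} is valid over
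that field as well.

Let $\ff=\bigoplus_{\gamma\in\N[I]}\ff_\gamma$ be the $\kk$-algebra
with generators $f_i$ and relations $S_{ij}(f)=0$. Give $\ff\otimes\ff$
the product $(x\otimes y)(x'\otimes y')=\chi(|x'|,|y|)xx'\otimes yy'$.
If the generators of the free algebra are declared primitive, then the
$S_{ij}(f)$ are primitive, because
$\chi(i,j)\chi(j,i)q_i^{b_{ij}-1}=1$ (see \cite[Appendix]{AS}). Hence
$\ff$ is a braided Hopf algebra. Denote its coproduct by $r$ and its
antipode by $\sigma$.

Let $f_i\otimes\partial_iu$ and $\partial_i^*u\otimes f_i$ be the
components of $r(u)$ in $\ff_i\otimes\ff$ and $\ff\otimes\ff_i$. Then
$\partial_if_j=\partial_i^*f_j=\delta_{ij}$, $\sigma(f_i)=-f_i$, and
\begin{gather*}
\partial_i(xy)=\partial_i(x)y+\chi(i,|x|)x\partial_i(y),\qquad
\partial_i^*(xy)=\chi(|y|,i)\partial_i^*(x)y+x\partial_i^*(y),\\
\sigma(xy)=\chi(|y|,|x|)\sigma(y)\sigma(x).
\end{gather*}
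Evaluating on monomials, we find that on $\ff_\gamma$
\begin{gather}
\sigma^2=\chi(\gamma,\gamma)\prod_iq_i^{-\gamma_i}
 =v^{\gamma\cdot\gamma-2(\rho,\gamma)},\label{eq:sigma2}\\
\partial_i\sigma=-\chi(i,\gamma-i)\,\sigma\partial_i^*,\qquad
\partial_i^*\sigma=-\chi(\gamma-i,i)\,\sigma\partial_i.
\label{eq:sigmad}
\end{gather}

The scalar $\chi(j,i)$ is $1$ or $q_i^{1-b_{ij}}$. By the $q$-binomial
theorem, the sum of the coefficients of $S_{ij}$ is
$\prod_{k=0}^{b_{ij}-1}(1-q_i^k\chi(j,i))=0$. So there is an algebra
homomorphism
\[
\psi:\ff\longrightarrow\kk,\qquad \psi(f_i)=1\quad(i\in I).
\]

Let $(R,\fm)$ be the local ring of $\kk[z_i^{\pm1}\mid i\in I]$ at the
point where all $z_i=1$, and let $Q$ be its field of fractions. Write
$z^\gamma=\prod_iz_i^{\gamma_i}$. Define the $R$-algebra $\Ud_R$ by
\eqref{eq:normal}, with $1-q_i^{-\ang{i,\la}}$ replaced by
$1-z_iq_i^{-\ang{i,\la}}$. Its reduction modulo $\fm$ is
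$\Ud_{\pi=\pm1}$.

Moving $e_i$ past a polynomial in the $f$'s, or $f_i$ past a polynomial
in the $e$'s, produces a combination of $\partial_i$ and $\partial_i^*$
of that polynomial. These operators kill the Serre elements. The usual
argument \cite[\S3.2]{Lu} therefore gives the triangular decomposition
$\ff\otimes\ff\otimes R\cong\Ud_R1_\la$,
$x\otimes y\mapsto x(f)y(e)1_\la$. In particular, the deformed Verma
module $\Delta(\mu)$ is $\ff\otimes R$. The $f_i$ act by left
multiplication, and for $u\in\ff_\gamma$,
\begin{equation}\label{eq:eaction}
e_iu=\partial_iu-\tau_i\partial_i^*u,\qquad
\tau_i=z_iq_i^{-\ang{i,\mu}}\chi(i,\gamma-i).
\end{equation}
We write $M(\mu)=\Delta(\mu)\otimes_R\kk$, and $L(\mu)$ for its simple
quotient. A weight vector is \emph{singular} if all $e_i$ kill it. If
$w$ is singular of weight $\nu$, then
\begin{equation}\label{eq:rankone}
e_if_i^nw=(n)_{q_i}\bigl(1-z_iq_i^{n-1-\ang{i,\nu}}\bigr)f_i^{n-1}w,
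\qquad e_jf_i^nw=0\quad(j\ne i).
\end{equation}

\section{Singular vectors in Verma modules}\label{sec:sing}

Let $\Sing(\mu,\gamma)\subset\ff_\gamma$ be the space of singular
vectors of weight $\mu-\gamma$ in $M(\mu)$. The operators
\eqref{eq:eaction} depend on $\mu$ only through the integers
$\ang{i,\mu}$. In this section we may therefore replace $X$ by
$X\oplus\Z^I$, and assume that the root datum is simply connected and
$\rho\in X$.

\subsection{Rotation and reflection}
For $u\in\ff_\gamma$ and a word $\bi=i_1\cdots i_n$ of weight $\gamma$,
let $u(\bi)=\partial_{i_n}\cdots\partial_{i_1}u$. This is the
coefficient of $f_{i_1}\otimes\dots\otimes f_{i_n}$ in the iterated
coproduct of $u$. Hence
\[
(\partial_iu)(\bj)=u(i\bj),\qquad(\partial_i^*u)(\bj)=u(\bj i).
\]
If $i\cdot j=0$, then $\chi(i,j)=\chi(j,i)=1$, so $\partial_i$ and
$\partial_j$ commute. Thus $u(\bi)$ does not change when two
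consecutive orthogonal letters are exchanged. Set
\[
c(\mu,\gamma)=\pi^{\sum_ip(i)\gamma_i\ang{i,\mu}}\,
v^{\gamma\cdot\gamma-2(\mu+\rho,\gamma)}.
\]

\begin{lem}\label{lem:rotation}
Let $E$ be an $R$-module, and let $u\in\ff_\gamma\otimes E$ be singular
in $\Delta(\mu)\otimes_RE$. Let $\beta$ be $\gamma$, or the restriction
of $\gamma$ to a connected component of its support. Then
$(c(\mu,\beta)z^\beta-1)u(\bi)=0$ for all $\bi$.
\end{lem}

\begin{proof}
By \eqref{eq:eaction}, $u(i\bj)=\tau_iu(\bj i)$. We may assume that
$\bi=\bi_1\bi_2$ with $\bi_1$ of weight $\beta$. Moving the letters of
$\bi_1$ to the end, one at a time, gives
\[
u(\bi)=\prod_i\tau_i^{\beta_i}\cdot u(\bi_2\bi_1)
=\prod_i\tau_i^{\beta_i}\cdot u(\bi).
\]
For $i$ in the support of $\beta$ we have
$\chi(i,\gamma-i)=\chi(i,\beta-i)$. By \eqref{eq:sigma2}, it follows
that $\prod_i\tau_i^{\beta_i}=c(\mu,\beta)z^\beta$.
\end{proof}

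\begin{lem}\label{lem:reflection}
Let $0\ne u\in\Sing(\mu,\gamma)$ and $i\in I$. Put
$a=\ang{i,\mu+\rho}$ and $b=a-\ang{i,\gamma}$.
\begin{enumerate}
\item If $a>0$ and $b\le0$, then $u=u'f_i^a$ with
$0\ne u'\in\Sing(s_i\circ\mu,\gamma-ai)$.
\item If $a>0$ and $b\ge0$, then $f_i^bu=u'f_i^a$ with
$0\ne u'\in\Sing(s_i\circ\mu,s_i\gamma)$.
\item If $a\le0$ and $b<0$, then $uf_i^{-a}=f_i^{-b}u'$ with
$0\ne u'\in\Sing(s_i\circ\mu,s_i\gamma)$.
\end{enumerate}
In all cases $\psi(u')=\psi(u)$.
\end{lem}

\begin{proof}
Let $0\ne x\in\ff$, and take the largest $n$ with $\partial_i^nx\ne0$.
Then $\partial_i^{n+1}(f_ix)=(n+1)_{q_i}\partial_i^nx\ne0$. So left
multiplication by $f_i$ is injective. Applying $\sigma$, so is right
multiplication.

Let $a>0$. By \eqref{eq:rankone}, $x\mapsto xf_i^a$ is an embedding
$M(s_i\circ\mu)\to M(\mu)$. The Serre relations give
$f_i^Nf_j\in\ff f_i^{N-b_{ij}+1}$ for large $N$, so $f_i$ is locally
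nilpotent on the cokernel. By \eqref{eq:rankone} again, a nonzero
singular vector in the cokernel has a weight $\nu$ with
$\ang{i,\nu+\rho}>0$. Now $u$ in case (1), and $f_i^bu$ in case (2), is
a nonzero singular vector of a weight $\nu$ with
$\ang{i,\nu+\rho}=-|b|$. It therefore lies in $M(s_i\circ\mu)$. This
proves (1) and (2).

For (3), set $\mu^*=\gamma-\mu-2\rho$. Then
$q_j^{\ang{j,\mu^*}}=q_j^{-\ang{j,\mu}}\chi(j,\gamma-j)\chi(\gamma-j,j)$.
By \eqref{eq:sigmad} and \eqref{eq:eaction}, $\sigma$ maps
$\Sing(\mu,\gamma)$ onto $\Sing(\mu^*,\gamma)$. Passing to $\mu^*$
replaces $(a,b)$ by $(-b,-a)$. So (2) gives
$f_i^{-a}\sigma(u)=u''f_i^{-b}$ with
$0\ne u''\in\Sing(s_i\circ\mu^*,s_i\gamma)$. Apply $\sigma$ to this
identity. Then $uf_i^{-a}$ is a nonzero multiple of
$f_i^{-b}\sigma(u'')$. Finally
$\sigma(u'')\in\Sing(s_i\circ\mu,s_i\gamma)$, since
$s_i\gamma-s_i\circ\mu^*-2\rho=s_i\circ\mu$.
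\end{proof}

\subsection{Comparing the half algebras}\label{subsec:half}
The following is a theorem of Gabber--Kac type. Such results are known
for quantum supergroups (cf.\ \cite{CHW,KKO}). We give a proof which
needs no bar-consistency and works in characteristic $2$; its use of
$\sigma^2$ is familiar from the theory of Nichols algebras.

\begin{prop}\label{prop:GK}
\begin{enumerate}
\item If $u\in\ff_\gamma$ and $u(\bi)=0$ for all $\bi$, then $u=0$.
\item The dimension of $\ff_\gamma$ is the same for $\pi=1$ and
$\pi=-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take a counterexample $u$ with $\gamma$ of least height; this
height is at least $2$. Every component of $r(u)$ other than
$u\otimes1$ and $1\otimes u$ vanishes on all pairs of words, and so is
zero by minimality. Thus $u$ is primitive. It follows that
$u\in\Sing(\mu,\gamma)$ for every $\mu$, and that $\sigma(u)=-u$. By
\eqref{eq:sigma2}, $\gamma\cdot\gamma=2(\rho,\gamma)>0$. Hence
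$\ang{i,\gamma}>0$ for some $i$.

Take $\mu=N\rho$ with $N\gg0$. Lemma~\ref{lem:reflection}(2) gives a
nonzero $u'\in\Sing(s_i\circ\mu,s_i\gamma)$. Since $s_i\gamma$ has
smaller height, some $u'(\bi)$ is nonzero, and
Lemma~\ref{lem:rotation} gives $c(s_i\circ\mu,s_i\gamma)=1$. By
$W$-invariance, $2(\mu+\rho,\gamma)=\gamma\cdot\gamma$, which is false
for large $N$.

(2) Let $n$ be the number of words of weight $\gamma$. Consider two
matrices over $\Z[v^{\pm1}]$. The rows of the first are the products
$xS_{ij}(f)y$ of weight $\gamma$, with $x,y$ monomials, written in the
basis of words. The second is the $n\times n$ matrix of the values
$u(\bi)$ on monomials $u$. By (1), their ranks add up to $n$, both over
$\Q(v)$ and over $\mathbb F_2(v)$, and the second rank is
$\dim\ff_\gamma$. Neither rank can increase on reduction modulo $2$, so
neither changes. Modulo $2$ the matrices do not depend on $\pi$.
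\end{proof}

\subsection{Non-critical weights}

\begin{prop}\label{prop:whit}
Let $\mu\in X^\nc$ and $0\ne u\in\Sing(\mu,\gamma)$. Then
$\psi(u)\ne0$ and $\mu-\gamma\in W\circ\mu$. If $\gamma\ne0$, then
$\ang{i,\gamma}>0$ for some $i$.
\end{prop}

\begin{proof}
Suppose that $\gamma\ne0$ and $\ang{i,\gamma}\le0$ for all $i$. The
restriction $\beta$ of $\gamma$ to a connected component of its support
is then an imaginary root. Lemma~\ref{lem:rotation} and
Proposition~\ref{prop:GK} give $2(\mu+\rho,\beta)=\beta\cdot\beta$,
a contradiction. This proves the last assertion.

We prove the others by induction on the height of $\gamma$, the case
$\gamma=0$ being trivial. Choose $i$ with $\ang{i,\gamma}>0$. Then
$a>b$ in Lemma~\ref{lem:reflection}, so one of its three cases applies.
It gives a nonzero $u'\in\Sing(s_i\circ\mu,\gamma')$ with
$\psi(u')=\psi(u)$ and $\gamma'$ of smaller height. The weight
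$s_i\circ\mu-\gamma'$ is either $\mu-\gamma$ or $s_i\circ(\mu-\gamma)$.
We conclude by the induction hypothesis.
\end{proof}

If $\beta\in\Z[I]$ is primitive, then $z^\beta-1$ is a prime element of
$R$, and the ideal it generates determines $\beta$ up to sign. For a
prime $\fp\subset R$ of height one and $x\in X$, we define
\[
x^\fp=\begin{cases}
s_\beta\circ x&\text{if $\fp=(z^\beta-1)$ for a positive real root
$\beta$,}\\
x&\text{otherwise.}
\end{cases}
\]
The involution $x\mapsto x^\fp$ does not depend on $\pi$. Let
$\kk(\fp)$ be the residue field of $R_\fp$.

\begin{prop}\label{prop:codim1}
Let $\fp$ be a prime of height one, $y\in X^\nc$ and
$0\ne\gamma\in\N[I]$. Then $\Delta(y)\otimes_R\kk(\fp)$ has a nonzero
singular vector of weight $y-\gamma$ if and only if $y-\gamma=y^\fp$.
In this case $c(y,\gamma)z^\gamma-1$ generates $\fp$.
\end{prop}

\begin{proof}
Write $\gamma=n\beta$ with $\beta\in\N[I]$ primitive. If such a vector
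exists, then $c(y,\gamma)z^\gamma-1\in\fp\subset\fm$ by
Lemma~\ref{lem:rotation} and Proposition~\ref{prop:GK}. Hence
$c(y,\gamma)=1$. As $\kk$ has characteristic zero, $z^\gamma-1$ is a
unit multiple of $z^\beta-1$. So both generate $\fp$.

Call the pair $(y,\gamma)$ \emph{good} if such a vector exists for
$\fp=(z^\beta-1)$. We must show that this happens exactly when
\begin{equation}\label{eq:real}
\beta\text{ is a real root and }y-\gamma=s_\beta\circ y.
\end{equation}

Consider the matrix of the operators \eqref{eq:eaction} on
$\ff_\gamma$, whose entries are polynomials in $z$. The pair is good if
and only if its maximal minors vanish on the irreducible torus
$T=\{z^\beta=1\}$. Let
$\Gamma_\gamma=\{\eta\in2X\mid(\eta,\gamma)=0\}$. Each
$\eta\in\Gamma_\gamma$ defines a point $z_j=q_j^{-\ang{j,\eta}}$ of
$T$, at which the kernel of the matrix is $\Sing(y+\eta,\gamma)$. If a
character $z^\alpha$ is trivial on a subgroup of finite index in
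$\Gamma_\gamma$, then $(\Gamma_\gamma,\alpha)=0$. This forces
$\alpha\in\Z\beta$, so $z^\alpha$ is trivial on $T$. By linear
independence of characters, such a subgroup, and each of its cosets,
has Zariski dense image in $T$. The following are therefore equivalent:
\begin{itemize}
\item $(y,\gamma)$ is good;
\item $\Sing(y+\eta,\gamma)\ne0$ for all $\eta\in\Gamma_\gamma$;
\item $\Sing(y+\eta,\gamma)\ne0$ for all $\eta$ in some coset of a
subgroup of finite index in $\Gamma_\gamma$.
\end{itemize}

Suppose that $(y,\gamma)$ is good and $\gamma\notin\Z i$. Then
$\ang{i,\cdot}$ is not identically zero on $\Gamma_\gamma$. So there is
a coset of a subgroup of finite index on which
$|\ang{i,y+\eta+\rho}|>|\ang{i,\gamma}|$. For $\eta$ in this coset,
case (2) or (3) of Lemma~\ref{lem:reflection} applies to $\mu=y+\eta$
and gives $\Sing(s_i\circ y+s_i\eta,s_i\gamma)\ne0$. Since
$s_i\Gamma_\gamma=\Gamma_{s_i\gamma}$, we conclude that
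\begin{equation}\label{eq:good}
\text{$s_i\gamma\in\N[I]$ and $(s_i\circ y,s_i\gamma)$ is good.}
\end{equation}

We now use induction on the height of $\gamma$. If $\gamma=ni$, then
\eqref{eq:rankone} shows that the pair is good if and only if
$n=\ang{i,y+\rho}$, which is \eqref{eq:real}. Suppose that $\beta$ is
not simple. If the pair is good, then $\Sing(y,\gamma)\ne0$, and
Proposition~\ref{prop:whit} gives an $i$ with $\ang{i,\gamma}>0$. If
\eqref{eq:real} holds, such an $i$ exists because
$\beta\cdot\beta>0$. In either case $s_i\gamma$ lies in $\N[I]$, is not
in $\Z i$, and has smaller height. By \eqref{eq:good}, applied in both
directions, $(y,\gamma)$ is good if and only if
$(s_i\circ y,s_i\gamma)$ is. Condition \eqref{eq:real} has the same
invariance. This completes the induction.
\end{proof}

\section{Comparison of deformed Verma flags}\label{sec:flags}

\subsection{Extensions of Verma modules}
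A \emph{Verma flag} of a $\Ud_R$-module is a finite filtration whose
subquotients are of the form $\Delta(x)$. Let $\cM=\cM_\pi$ be the
category of modules having a Verma flag with all $x\in X^\nc$. For any
module $N$, let $\Sing_x(N)=\Hom(\Delta(x),N)$ be its space of singular
vectors of weight $x$. Subscripts $Q$ and $\fp$ denote localization.
Note that $\Ext^1(\Delta(x),\Delta(y))=0$ unless $x<y$, because
otherwise every lift of the generator of $\Delta(x)$ is singular.

\begin{lem}\label{lem:ext}
Let $N$ have a Verma flag.
\begin{enumerate}
\item The module $N_Q$ is a direct sum of modules $\Delta(x)_Q$. These
are simple and pairwise non-isomorphic, with endomorphism ring $Q$.
\item Let $\epsilon_1,\dots,\epsilon_n$ be the generators of
$\Delta(x)^{\oplus n}$. Up to isomorphism, the extensions of
$\Delta(x)^{\oplus n}$ by $N$ are the submodules of
$N_Q\oplus\Delta(x)^{\oplus n}$ generated by $N$ and vectors
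$(m_k,\epsilon_k)$, where the $m_k\in(N_Q)_x$ are singular modulo $N$.
\end{enumerate}
In particular, $\Sing_x(N\otimes_RQ/R)=0$ implies
$\Ext^1(\Delta(x),N)=0$. The same holds over $R_\fp$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rotation} and Proposition~\ref{prop:GK}, all singular
vectors of $\Delta(y)_Q$ have weight $y$. So this module is simple, and
for $x\le y$ the action of the $e_i$ gives an injection
\[
(\Delta(y)_Q)_x\longrightarrow\Hom_\kk(\ff_{y-x},Q).
\]
It is bijective for reasons of dimension. Consider an extension of
$\Delta(x)_Q$ by $\Delta(y)_Q$ with $x<y$. By surjectivity, the
generator has a lift $m$ which is killed by all monomials in the $e_i$
of weight $y-x$. By injectivity, each $e_im\in\Delta(y)_Q$ is zero. So
the extension splits, and (1) follows.

By (1), an extension $M$ of $\Delta(x)^{\oplus n}$ by $N$ embeds in
$M_Q=N_Q\oplus\Delta(x)_Q^{\oplus n}$, and lifts of the $\epsilon_k$
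have the stated form. Conversely, the $m_k$ define a homomorphism
$\Delta(x)^{\oplus n}\to N_Q/N$. The submodule in (2) is the pullback
of $N_Q\to N_Q/N$ along it.
\end{proof}

\subsection{The Whittaker functor $\V$}
For a $\Ud_R$-module $M$, set
\[
\V M=M\Big/\sum_i(f_i-1)M,
\]
and denote the projection $M\to\V M$ again by $\psi$. We have
$\V\Delta(x)=R$, and the projection is given by the character $\psi$. A
module with a Verma flag is free over $\ff\otimes R$. So $\V$ is exact
on such modules and takes them to free $R$-modules of finite rank. It
also commutes with $-\otimes_RE$ for every $R$-module $E$.

\begin{lem}\label{lem:split}
Let $N\in\cM$ and $x\in X$. The $R$-linear map
\[
\iota=\bigl((e_i)_{i\in I},\psi\bigr):
N_x\longrightarrow\bigoplus_iN_{x+i}\oplus\V N
\]
is split injective. If $x$ is critical, so is the map $(e_i)_{i\in I}$
alone. Consequently, for every $R$-module $E$, the map $\psi$ is
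injective on $\Sing_x(N\otimes_RE)$, and this space is zero if $x$ is
critical.
\end{lem}

\begin{proof}
These are maps of finite free modules over a local ring, so it suffices
to check injectivity modulo $\fm$. For a Verma module this is
Proposition~\ref{prop:whit}. The general case follows by induction on
the length of a flag, since $\V$ is exact.
\end{proof}

Let $\cL$ be the following category. An object is a finite free
$R$-module $V$ with a decomposition $V_Q=\bigoplus_{x\in X}V_Q^x$. A
morphism is an $R$-linear map which respects the decompositions over
$Q$. This category does not involve $\pi$. By Lemma~\ref{lem:ext}(1),
the isotypic decomposition of $M_Q$ makes $\V$ a functor $\cM\to\cL$.
The dimension of $(\V M)_Q^x$ is the multiplicity of $\Delta(x)$
in~$M$.

\begin{prop}\label{prop:ff}
The functor $\V:\cM\to\cL$ is fully faithful.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ext}(1), a morphism $g:\V M\to\V N$ is induced by a
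unique homomorphism $\tilde g:M_Q\to N_Q$. The image of $\tilde g(M)$
in $N_Q/N=N\otimes_RQ/R$ is a submodule killed by $\psi$. By
Lemma~\ref{lem:split}, it contains no nonzero singular vector. Its
weights are bounded above, so it is zero. Thus
$\tilde g(M)\subset N$.
\end{proof}

Let $\Omega\subset X$ be an \emph{upper set}, that is,
$\Omega+\N[I]=\Omega$. A Verma flag of $M\in\cM$ can be reordered so
that the $\Delta(x)$ with $x\in\Omega$ come first. They then filter a
submodule $M^\Omega$, which is the submodule generated by the $M_x$
with $x\in\Omega$. For $V=\V M$, exactness of $\V$ gives
\begin{equation}\label{eq:trunc}
\V(M^\Omega)=V\cap\bigoplus_{x\in\Omega}V_Q^x,\qquad
\V(M/M^\Omega)=\operatorname{im}
\Bigl(V\to\bigoplus_{x\notin\Omega}V_Q^x\Bigr).
\end{equation}

\begin{lem}\label{lem:surj}
Whether a morphism $g:M\to M'$ in $\cM$ is surjective depends only on
the morphism $\V g$ in $\cL$.
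\end{lem}

\begin{proof}
By \eqref{eq:trunc}, it suffices to show that $g$ is surjective if and
only if $\V(M^{\ge x})\to\V(M'^{\,\ge x})$ is surjective for all $x$.
The condition is necessary, because $M'^{\,\ge x}$ is generated by
weight spaces and $\V$ is right exact. Conversely, assume that it
holds. The subquotients $M^{\ge x}/M^{>x}$ and
$M'^{\,\ge x}/M'^{\,>x}$ are direct sums of copies of $\Delta(x)$, and
a map between such sums is surjective if $\V$ of it is. By descending
induction over the finitely many $x$ occurring in a flag of $M'$, the
image of $g$ contains every $M'^{\,\ge x}$.
\end{proof}

\subsection{Comparing the images of $\V$}
For $V\in\cL$ and $x\in X$, define
\[
\cE_x(V)=\bigcap_\fp
\Bigl(V_\fp+\fp^{-1}\bigl(V_\fp\cap V_Q^{x^\fp}\bigr)\Bigr)
\subset V_Q,
\]
where $\fp$ runs over the primes of $R$ of height one. This does not
involve $\pi$ either.

\begin{prop}\label{prop:E}
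Let $x\in X^\nc$ and $N\in\cM$, and suppose that no $\Delta(y)$ with
$y\le x$ occurs in $N$. Put $V=\V N$. Then
\[
\psi\bigl(\Sing_x(N\otimes_RQ/R)\bigr)=\cE_x(V)/V.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:split}, the cokernel $C$ of $\iota$ is free. For
$m\in V_Q$, the class of $m$ belongs to the left-hand side if and only
if the image of $(0,m)$ in $C_Q$ lies in $C$. The same criterion holds
with $R_\fp$ in place of $R$. Since $R$ is normal, $C=\bigcap_\fp
C_\fp$. It therefore suffices to prove that, for each $\fp$,
\begin{equation}\label{eq:local}
\psi\bigl(\Sing_x(N\otimes_RQ/R_\fp)\bigr)=
\Bigl(V_\fp+\fp^{-1}\bigl(V_\fp\cap V_Q^{x^\fp}\bigr)\Bigr)\Big/V_\fp.
\end{equation}

Let $y\in X^\nc$ and $y'\ne y$. The space
$\Sing_{y'}(\Delta(y)\otimes_RQ/R_\fp)$ is a torsion module over the
discrete valuation ring $R_\fp$, with socle
$\Sing_{y'}(\Delta(y)\otimes_R\kk(\fp))$. By
Proposition~\ref{prop:codim1}, it is nonzero exactly when
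$y'=y^\fp<y$. In that case it is killed by $\fp$, by
Lemma~\ref{lem:rotation} and Propositions~\ref{prop:GK}
and~\ref{prop:codim1}. As $\psi$ is injective on it, its image is then
$\fp^{-1}R_\fp/R_\fp$.

By Lemma~\ref{lem:ext}, two non-critical Verma modules over $R_\fp$ can
have a non-split extension only if their highest weights are distinct
and exchanged by $y\mapsto y^\fp$. Since $\Delta(x)$ does not occur in
$N$, we obtain $N_\fp=N'\oplus N''$, where $N''$ is a direct sum of
copies of $\Delta(x^\fp)_\fp$, and $N'$ is filtered by modules
$\Delta(y)_\fp$ with $y\ne x,x^\fp$. The summand $N'$ contributes
nothing to the left side of \eqref{eq:local}. We have
$\V N''=V_\fp\cap V_Q^{x^\fp}$. If $N''\ne0$, then $x^\fp>x$, because
$x^\fp$ is comparable with $x$ and is not $\le x$. So $N''$ contributes
$\fp^{-1}\V N''/\V N''$. This proves \eqref{eq:local}.
\end{proof}

\begin{thm}\label{thm:flags}
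The categories $\cM_{1}$ and $\cM_{-1}$ have the same essential image
in $\cL$. Hence there is an $R$-linear equivalence
$\Phi:\cM_1\to\cM_{-1}$ with $\V\Phi\cong\V$. It sends $\Delta(x)$ to
$\Delta(x)$ and preserves Verma multiplicities. Both $\Phi$ and its
inverse preserve surjections.
\end{thm}

\begin{proof}
Let $0\ne M\in\cM_\pi$. By induction on the length of its flag, we
construct $M'\in\cM_{-\pi}$ with $\V M'\cong\V M$. Let $x$ be minimal
among the highest weights in the flag, and let $N=M^\Omega$ for
$\Omega=\{y\mid y\not\le x\}$. Then $M/N\cong\Delta(x)^{\oplus n}$ with
$n\ge1$. By induction there is $N'\in\cM_{-\pi}$ with $\V N'\cong\V N$;
we identify both with an object $V$ of $\cL$.

Describe $M$ by vectors $m_1,\dots,m_n$ as in Lemma~\ref{lem:ext}(2).
Then
\[
\V M=V+\sum_kR\,\bigl(\psi(m_k),\psi(\epsilon_k)\bigr)
\subset V_Q\oplus Q^n,
\]
with $Q^n$ placed in degree $x$. By Proposition~\ref{prop:E} for $N$,
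we have $\psi(m_k)\in\cE_x(V)$. By the same proposition for $N'$, there
are $m_k'\in(N'_Q)_x$, singular modulo $N'$, with
$\psi(m_k')\equiv\psi(m_k)$ modulo $V$. They define an extension $M'$
of $\Delta(x)^{\oplus n}$ by $N'$. The displayed formula shows that
$\V M'=\V M$.

The remaining assertions follow from Proposition~\ref{prop:ff} and
Lemma~\ref{lem:surj}.
\end{proof}

\section{The twistor of completed covering quantum group}
\label{sec:twistor}

\subsection{The completion}

\begin{dfn}\label{dfn:completion}
Let $\cO^\nc_\pi$ be the full subcategory of $\cO_\pi$ of modules all
of whose simple subquotients have non-critical highest weights. For a
bounded set $D$, let $\Ud^D_\pi$ be the quotient of $\Ud_\pi$ by the
common annihilator of all objects of $\cO^\nc_\pi$ with weights in $D$.
We set
\[
\Ud_\pi^\wedge=\bigoplus_{\mu,\nu\in X}\varprojlim_D\,
1_\nu\Ud_\pi^D1_\mu,\qquad
\Ud^\wedge=\Ud^\wedge_{\pi=1}\oplus\Ud^\wedge_{\pi=-1}.
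\]
The algebra $\Ud^\wedge$ is the \emph{completed covering quantum
group}.
\end{dfn}

Fix $\pi$ and a bounded set $D$, and let $\cM^D\subset\cM$ consist of
the modules with weights in $D$. Let $Z^D(\mu)$ be the largest quotient
of $\Ud_R1_\mu$ with weights in $D$. By the triangular decomposition,
it has a Verma flag whose highest weights lie in the finite set
$\{\nu\in D\mid\nu\ge\mu\}$. By Lemmas~\ref{lem:ext}
and~\ref{lem:split}, $\Ext^1(\Delta(x),\Delta(y))=0$ when $x$ is
critical and $y$ is not. So the flag can be reordered with the critical
Verma modules first. Let $P^D(\mu)\in\cM^D$ be the quotient of
$Z^D(\mu)$ by the submodule which they filter. Evaluation at the
generator gives
\begin{equation}\label{eq:rep}
\Hom(P^D(\mu),N)=N_\mu
\end{equation}
for every module $N$ which has weights in $D$ and no nonzero singular
vector of critical weight. This applies to the objects of $\cO^\nc$
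with weights in $D$. By Lemma~\ref{lem:split}, it also applies to the
objects of $\cM^D$, to their reductions modulo $\fm$, and to submodules
of these. We denote reduction modulo $\fm$ by a bar.

\begin{lem}\label{lem:alg}
\begin{enumerate}
\item If $y\in X^\nc$, then $M(y)\in\cO^\nc$.
\item We have $\Ud^D1_\mu=\bar P^D(\mu)$. Hence
$1_\nu\Ud^D1_\mu=\Hom(P^D(\nu),P^D(\mu))\otimes_R\kk$, with
multiplication opposite to composition.
\item The objects of $\cO^\nc$ with weights in $D$ are the
$\Ud^D$-modules with finite-dimensional weight spaces.
\end{enumerate}
\end{lem}

\begin{proof}
If $L(x)$ is a quotient of some $P^D(\mu)$, then it is a quotient of a
Verma module in a flag of $P^D(\mu)$, and so $x\in X^\nc$.

Suppose that $L(x)$ is a quotient of a submodule $N\subset M(y)$, and
take $D$ containing $y$. By \eqref{eq:rep}, there is a map
$P^D(x)\to N$ whose composite with $N\to L(x)$ is nonzero. This proves
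(1).

By (1), $\bar P^D(\mu)\in\cO^\nc$. So an element of $\Ud1_\mu$ which is
zero in $\Ud^D$ is zero in $\bar P^D(\mu)$. The converse follows from
\eqref{eq:rep}. This proves (2). By (2), a $\Ud^D$-module has weights
in $D$, and each of its simple subquotients is a quotient of some
$P^D(\mu)$. This proves (3).
\end{proof}

\subsection{The twistor $\Psi^\wedge$}

\begin{prop}\label{prop:proj}
For all $D$ and $\mu$, we have $\Phi(P_1^D(\mu))\cong P_{-1}^D(\mu)$.
\end{prop}

\begin{proof}
Put $T=\Phi(P_1^D(\mu))\in\cM^D_{-1}$ and $P=P_{-1}^D(\mu)$. By
\eqref{eq:rep}, there is a surjection onto $T$ from a finite direct sum
of modules $P^D_{-1}(\nu)$. Under $\Phi^{-1}$ it becomes a surjection
in $\cM_1^D$ onto $P_1^D(\mu)$, which splits by \eqref{eq:rep}. So $T$
is a direct summand of that sum. It follows that $\bar T$ is a finitely
generated projective $\Ud^D_{-1}$-module. It also follows that, for
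$y\in D\cap X^\nc$, the $R$-module $\Hom(T,\Delta(y))$ is free with
reduction $\Hom(\bar T,M(y))$. By Theorem~\ref{thm:flags}, this
$R$-module is isomorphic to
\[
\Hom(P_1^D(\mu),\Delta(y))=\Delta(y)_\mu,
\]
taken at $\pi=1$. Proposition~\ref{prop:GK}(2) now gives
\[
\dim\Hom(\bar T,M(y))=\dim\ff_{y-\mu}=\dim\Hom(\bar P,M(y)).
\]

For any finitely generated projective $\Ud_{-1}^D$-module $G$,
\[
\dim\Hom(G,M(y))=\sum_{x\le y}[M(y):L(x)]\dim\Hom(G,L(x)),
\]
and $\Hom(G,L(x))\ne0$ for only finitely many $x\in D$. This system is
unitriangular. Therefore
$\dim\Hom(\bar T,L(x))=\dim\Hom(\bar P,L(x))$ for all $x\in D\cap
X^\nc$. The spaces $1_\nu\Ud_{-1}^D1_{\nu'}$ are finite-dimensional, so
a finitely generated projective module is determined by its top. Thus
$\bar P\cong\bar T$.

By \eqref{eq:rep}, this isomorphism lifts to a map $P\to T$. On each
weight space the lift is a map of finite free $R$-modules which is
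invertible modulo $\fm$. So it is an isomorphism.
\end{proof}

\begin{thm}\label{thm:main}
Let $(I,\cdot)$ be any super Cartan datum of anisotropic type. There is
an automorphism $\Psi^\wedge$ of order $2$ of the $\Q(v)$-algebra
$\Ud^\wedge$ such that
\[
\Psi^\wedge(1_\la)=1_\la\quad(\la\in X),\qquad
\Psi^\wedge(\pi)=-\pi,\qquad\Psi^\wedge(v)=v.
\]
It induces $\Q(v)$-algebra isomorphisms
$\Ud^D_{\pi=1}\cong\Ud^D_{\pi=-1}$ for all bounded sets $D$.
\end{thm}

\begin{proof}
Choose bounded sets $D_1\subset D_2\subset\cdots$ with union $X$. Every
bounded set is contained in one of them. By \eqref{eq:rep},
$P^{D_n}(\mu)$ is the quotient of $P^{D_{n+1}}(\mu)$ by its submodule
$P^{D_{n+1}}(\mu)^{X\setminus D_n}$. The induced map
\begin{equation}\label{eq:trans}
\Hom(P^{D_{n+1}}(\nu),P^{D_{n+1}}(\mu))\longrightarrow
\Hom(P^{D_n}(\nu),P^{D_n}(\mu))
\end{equation}
is the surjection of the $\nu$-weight spaces. Modulo $\fm$, it is the
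transition map of the inverse system.

Put $B^n_\pi(\mu)=\V P_\pi^{D_n}(\mu)\in\cL$. By \eqref{eq:trunc},
$B^n_\pi(\mu)$ is obtained from $B_\pi^{n+1}(\mu)$ by projecting onto
the degrees in $D_n$. This operation is a functor on $\cL$, and does
not involve $\pi$. We claim that there are isomorphisms
\[
g^n_\mu:B^n_1(\mu)\longrightarrow B^n_{-1}(\mu)
\]
such that $g_\mu^{n+1}$ induces $g_\mu^n$ for all $n$. For each $n$
separately, one exists by Proposition~\ref{prop:proj}. Suppose that
$g_\mu^n$ has been chosen, and take any isomorphism $h$ at level $n+1$.
The map induced by $h$ differs from $g^n_\mu$ by a unit of
$\End(P_{-1}^{D_n}(\mu))$, by Proposition~\ref{prop:ff}. For
$\nu=\mu$, \eqref{eq:trans} is a surjection of finite algebras over the
local ring $R$. These rings are semilocal, so the map is surjective on
units. We can thus correct $h$ by a unit to obtain $g^{n+1}_\mu$. This
proves the claim.

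By Proposition~\ref{prop:ff}, the maps
$\varphi\mapsto g^n_\mu\,\varphi\,(g_\nu^n)^{-1}$ are $R$-linear
bijections
\[
\Hom(P_1^{D_n}(\nu),P_1^{D_n}(\mu))\longrightarrow
\Hom(P_{-1}^{D_n}(\nu),P_{-1}^{D_n}(\mu)).
\]
They respect composition, identities and \eqref{eq:trans}. By
Lemma~\ref{lem:alg}(2), their reductions modulo $\fm$ are compatible
$\kk$-algebra isomorphisms $\Ud_{1}^{D_n}\to\Ud_{-1}^{D_n}$ fixing each
$1_\la$. For $D\subset D_n$, the algebra $\Ud^D$ is the quotient of
$\Ud^{D_n}$ by the ideal generated by the $1_\la$ with $\la\notin D$.
So we obtain isomorphisms for all $D$, and in the limit an isomorphism
$\Ud^\wedge_{\pi=1}\to\Ud^\wedge_{\pi=-1}$. Define $\Psi^\wedge$ to be
this map on the first summand and its inverse on the second.
\end{proof}

\subsection{Category equivalences}

\begin{cor}\label{cor:cat}
The twistor $\Psi^\wedge$ induces an isomorphism of $\Q(v)$-linear
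categories $\cO^\nc_{\pi=1}\cong\cO^\nc_{\pi=-1}$ which is the identity
on the underlying $X$-graded vector spaces. For $\la\in X^\nc$, it
sends $M(\la)$ to $M(\la)$ and $L(\la)$ to $L(\la)$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main} and
Lemma~\ref{lem:alg}(3). For $D=\la-\N[I]$ we have $M(\la)=\Ud^D1_\la$,
and $L(\la)$ is its unique simple quotient.
\end{proof}

\begin{cor}\label{cor:char}
For $\la\in X^\nc$, the simple module $L(\la)$ of the quantum
supergroup has the same character as the simple $\mathfrak g$-module of
highest weight $\la$.
\end{cor}

\begin{proof}
Etingof and Kazhdan \cite[Corollaries 4.3 and 4.8]{EK} proved that, for
generic quantum parameter, the simple highest weight modules of a
symmetrizable quantum Kac--Moody algebra have the classical characters.
Combine this with Corollary~\ref{cor:cat}.
\end{proof}

In particular, the Kazhdan--Lusztig character formulas hold for every
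quantum supergroup of anisotropic type, on the orbits $W\circ\la$ with
$\la$ dominant by \cite{Ka}, and at all non-critical integral weights
in affine type by \cite{KT}.

\subsection{The obstruction at critical weights}
In this subsection the Dynkin diagram is connected, the root datum is
simply connected, and $\beta=\sum_{i\in I}i$.

\begin{lem}\label{lem:exist}
If $c(\mu,\beta)=1$, then $\Sing(\mu,\beta)\ne0$.
\end{lem}

\begin{proof}
The only Serre relations that contribute in weight $\beta$ are
$f_if_j=f_jf_i$ for $i\cdot j=0$. So $\dim\ff_\beta$ is the number of
words of weight $\beta$ up to exchanges of consecutive orthogonal
letters. By Proposition~\ref{prop:GK}, every function on these words
which is invariant under such exchanges is $\bi\mapsto u(\bi)$ for a
unique $u\in\ff_\beta$.

Let $\tau_i$ be as in \eqref{eq:eaction}, with $z=1$ and
$\gamma=\beta$. Then $\prod_i\tau_i=c(\mu,\beta)=1$. Solving along a
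spanning tree, choose $w_{ij}=w_{ji}^{-1}\in\kk^\times$ for adjacent
$i,j$, such that $\prod_jw_{ij}=\tau_i$ for all $i$. Define
$u(\bi)=\prod w_{ij}$, the product being over the adjacent pairs $i<j$
for which $i$ precedes $j$ in $\bi$. Then $u\ne0$ and
$u(i\bj)=\tau_iu(\bj i)$. Hence $e_iu=0$ for all $i$, by
Proposition~\ref{prop:GK}.
\end{proof}

\begin{thm}\label{thm:sharp}
Assume that $p\ne0$, and let $g=\gcd(d_i\mid i\in I)$. The following
are equivalent.
\begin{enumerate}
\item[(a)] $d_i/g\equiv p(i)\bmod2$ for all $i$; that is, the datum
becomes bar-consistent when the form is divided by $g$.
\item[(b)] For some field $K\supset\Q(v)$, there is a ring isomorphism
\[
K\otimes_{\Q(v)}\Ud_{\pi=1}\cong K\otimes_{\Q(v)}\Ud_{\pi=-1}
\]
which fixes all $1_\la$.
\item[(c)] $\ch L(\la)_{\pi=1}=\ch L(\la)_{\pi=-1}$ for all $\la\in X$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a)$\Rightarrow$(b), apply Corollary~\ref{cor:old} with
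$\zeta^{2g}=-1$.

For (b)$\Rightarrow$(c), note that $K\otimes L(\la)$ is the unique
simple module $L$ with $1_\la L\ne0$ and $1_\mu L=0$ for
$\mu\not\le\la$. Its endomorphism ring is $K$. So its weight
multiplicities are the numbers $\dim_{\End L}1_\mu L$, which depend
only on the ring and its idempotents.

Finally, suppose that (a) fails. Consider the homomorphisms
\[
X\to\Z,\quad\mu\mapsto(\mu,\beta)/g,\qquad\qquad
\varepsilon:X\to\Z/2,\quad\mu\mapsto\sum_ip(i)\ang{i,\mu}.
\]
The first is surjective; let $\Gamma$ be its kernel. If $\varepsilon$
vanished on $\Gamma$, it would be a multiple of the first map modulo
$2$, and we would have $p=0$ or (a). So $\varepsilon$ is nonzero on
$\Gamma$.

The equation $2(\mu+\rho,\beta)=\beta\cdot\beta$ reads
$(\mu,\beta)=\sum_{i<j}i\cdot j$. It has solutions, since $g$ divides
each $i\cdot j$. The solutions with $\varepsilon(\mu)=1$ form a coset
of a subgroup of index $2$ in $\Gamma$. No $\gamma$ with
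$0<\gamma<\beta$ is proportional to $\beta$, so $(\cdot,\gamma)$ is not
constant on this coset. We can therefore choose $\mu$ in the coset with
$2(\mu+\rho,\gamma)\ne\gamma\cdot\gamma$ for all such $\gamma$. Then
\[
c(\mu,\beta)=\pi,\qquad c(\mu,\gamma)\ne1\quad(0<\gamma<\beta).
\]
At $\pi=-1$, Lemma~\ref{lem:rotation} and Proposition~\ref{prop:GK}
give $\Sing(\mu,\gamma)=0$ for $0<\gamma\le\beta$. Hence
$\dim L(\mu)_{\mu-\beta}=\dim\ff_\beta$. At $\pi=1$,
Lemma~\ref{lem:exist} gives $\dim L(\mu)_{\mu-\beta}<\dim\ff_\beta$. By
Proposition~\ref{prop:GK}(2), condition (c) fails.
\end{proof}

\begin{example}
The datum of type $A^{(4)}(0,2n)$ has two short simple roots of
opposite parity, so (a) fails. Let $\delta$ be the minimal positive
imaginary root. If $(\mu+\rho,\delta)\ne0$, then all weights in
$\mu+\Z[I]$ are non-critical. In this case $P^D(\mu)=Z^D(\mu)$, and
$\Ud1_\mu$ embeds in $\Ud^\wedge1_\mu$. Corollary~\ref{cor:cat}
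identifies the whole categories $\cO_{\pi=1}$ and $\cO_{\pi=-1}$ at
every such level.

The critical level behaves differently. For $n=1$ we have $I=\{0,1\}$,
$a_{01}=a_{10}=-2$, $d_0=d_1=1$, $p(0)=0$ and $p(1)=1$. Here
$\beta=\delta$ and $c(-\rho,\delta)=\pi$. The weight $-\rho-\delta$ has
multiplicity $1$ in $L(-\rho)$ at $\pi=1$, and multiplicity $2$ at
$\pi=-1$.
\end{example}

\begin{rem}
Even for bar-consistent data, a completion is needed in order to avoid
$\sqrt{-1}$. Take the simply connected datum of type
$\mathfrak{osp}(1|2)$, with $X=\Z$ and $q=\pi v^2$. Then
$1_{-1}\Ud_\pi1_{-1}=\kk[x]$, where $x=fe1_{-1}$. For $n\ge1$, the
ideal $1_{-1}\Ud_\pi1_{2n-1}\Ud_\pi1_{-1}$ is generated by
$f^ne^n1_{-1}$. This is a polynomial of degree $n$ in $x$. By
\eqref{eq:rankone} for the modules $M(2k-1)$, its roots are
\[
c_k=\frac{q^k+q^{-k}-2}{q-1}\qquad(0\le k<n).
\]
A ring isomorphism $\Ud_{\pi=1}\to\Ud_{\pi=-1}$ fixing the $1_\la$
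would induce an automorphism $\alpha$ of $\kk$ and an affine change of
$x$ matching the $c_k$. Since $(c_2-c_0)/(c_1-c_0)=q+q^{-1}+2$, this
would force $\alpha(v)^2=-v^{\pm2}$. That is impossible in $\Q(v)$.
\end{rem}

\end{document}
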